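# Operations on algebraic K-theory without computing the K-theory of Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riou proved that, over a regular base, the endomorphisms of $\mathbf Z\times\mathbf{Gr}$ in the $\mathbf A^1$-homotopy category are exactly the natural operations on $K_0$. His proof rests on a computation of the K-theory of Grassmannians. We give a proof that needs no such computation. Each Grassmannian is a retract of an open neighbourhood in the next one, and the closure of the graph of the retraction extends every K-theory class. The argument treats all regular bases, any number of operands and all degrees at once.

## 1. The theorem and its previous proofs

As in [R], a scheme is called *regular* if it is noetherian and separated and its local rings are regular. Fix a regular scheme $S$. Let $\mathrm{Sm}/S$ be the category of smooth separated $S$-schemes of finite type; all its objects are regular. Products are taken over $S$. We write $[-,-]$ and $[-,-]_\bullet$ for morphisms in the Morel–Voevodsky categories $\mathcal H(S)$ and $\mathcal H_\bullet(S)$, and $\Omega$ for the derived loop functor.

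Let $\mathbf{Gr}_{d,r}$ be the Grassmannian of rank $d$ subbundles of $\mathcal O^{d+r}$. Let $\mathbf{Gr}$ be the colimit of these schemes along $W\mapsto\mathcal O\oplus W$ and $W\mapsto W\oplus0$, and put $\mathcal K=\mathbf Z\times\mathbf{Gr}$.

The statement of the theorem presupposes the representability of K-theory [MV, pp. 139–140, Theorem 3.13]. This says that $\mathcal K$ is a group object of $\mathcal H_\bullet(S)$, and that there are group isomorphisms, natural in $Y\in\mathrm{Sm}/S$,

$$[Y,\Omega^j\mathcal K]\cong K_j(Y)\qquad(j\ge0).\tag{1}$$

By the construction of (1), the inclusion $\{k\}\times\mathbf{Gr}_{d,r}\to\mathcal K$ corresponds to $[\mathcal W]-d+k$, where $\mathcal W$ is the tautological subbundle.

Write $\mathrm{Nat}$ for natural transformations of presheaves of *sets* on $\mathrm{Sm}/S$.

**Theorem (Riou).** *For every regular $S$ and all $m,j\ge0$, the map induced by (1),*

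$$\alpha\colon[\mathcal K^m,\Omega^j\mathcal K]\longrightarrow\mathrm{Nat}\big(K_0(-)^m,K_j(-)\big),\qquad\alpha(g)(x)=g\circ x,$$

*is a bijection. In particular, $\mathrm{End}_{\mathcal H(S)}(\mathbf Z\times\mathbf{Gr})\cong\mathrm{Nat}(K_0,K_0)$.*

The last assertion is the main theorem of [R] (Theorems 0.2 and 1.1.2). The case $j=0$ with $m$ arbitrary is [R, Theorem 1.1.4].

### Previous proofs

Using Jouanolou's trick and the Milnor sequence, Riou reduces the theorem to the following statement, which carries the difficulty.

> $(\ast)$ The standard inclusions between products of Grassmannians induce surjections on higher K-groups.

His proof of $(\ast)$ [R, Lemma 1.2.10] uses five ingredients:

1. the Schubert cell decomposition of Grassmannians;
2. the formula $K_j(X)\cong K_j(S)\otimes_{K_0(S)}K_0(X)$ for smooth cellular $X$;
3. a Künneth formula for $K_0$ of cellular schemes;
4. a base change formula for $K_0$ of cellular schemes, to reduce to $S=\operatorname{Spec}\mathbf Z$;
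5. the theorem that $K_0(\mathbf{Gr}_{d,r})$ is then generated as a $\lambda$-ring by the tautological class [SGA6, VI 4.6].

Items 2–4 are stated there without proof. The usual proof is an induction on cells with the localization sequence.

The other routes to $(\ast)$ that I know of also determine the cohomology of Grassmannians, or at least generators for it. They treat K-theory as an oriented theory. Panin, Pimenov and Röndigs deduce surjectivity from generation by Chern classes [PPR, Remark 2.0.6]. Naumann, Spitzweck and Østvær obtain a ring presentation by an induction with Thom isomorphisms [NSØ, Proposition 6.1]. Annala and Iwasa compute from the projective bundle formula and a theory of Chern classes, without $\mathbf A^1$-invariance [AI1, AI2]. Zanchetta [Z] has extended Riou's theorem to singular schemes.

### What is new

We prove $(\ast)$ directly (Lemmas 1 and 2). Items 1–5 are replaced by one linear-algebra construction and one proper pushforward. The argument uses no cells, localization sequence, projective bundle theorem, Chern classes, $\lambda$-operations or products in K-theory. It involves no induction and no change of base.

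The reduction to $(\ast)$ is Riou's idea. We prove it in full, in a shorter form that uses one sequence of schemes and no localized category of schemes.

Closing up a graph is a classical device. It is a step in Karpenko's decomposition of the motives of relative cellular spaces [K]; see [Hab, §7] for the case of Grassmannians. Open sets like the one in Lemma 2 appear there and in [NSØ], as vector bundles used in an induction. Our observation is that Riou's theorem needs only the graph closure of a retraction. Nothing has to be known about the fibres of the retraction or the complement of its domain, so the decomposition and the computation can both be dropped.

## 2. Standard facts used

Besides (1), we use three general facts, none of which concerns Grassmannians or operations. Facts B and C are also used in [R]. We write $G_j$ for the K-groups of coherent sheaves.

**A. G-theory.** For regular $Y$, the natural map $K_j(Y)\to G_j(Y)$ is an isomorphism [Q, §7.1]. A proper morphism $p\colon\Gamma\to Y$ of noetherian schemes induces a functorial pushforward $p_*\colon G_j(\Gamma)\to G_j(Y)$. This pushforward commutes with restriction to open subschemes of $Y$ [TT, 3.16.1 and 3.18].

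**B. The Jouanolou–Thomason trick.** Every regular $Y$ admits a torsor $t\colon T\to Y$ under a vector bundle such that $T$ is an affine scheme [J, Lemme 1.5], [W, Proposition 4.4]. The short construction is recalled in the appendix. By homotopy invariance, $t^*\colon K_j(Y)\to K_j(T)$ is bijective [Q, §7, Proposition 4.1].

**C. The Milnor sequence.** For a tower of fibrations $\cdots\to M_1\to M_0$ of pointed Kan complexes, the map $\pi_0\lim M_n\to\lim\pi_0M_n$ is onto. Its fibre over the base point is $\lim^1\pi_1M_n$, which is trivial if all the maps $\pi_1M_{n+1}\to\pi_1M_n$ are onto [BK, IX.2 and IX.3.1].

## 3. The proof

Let

$$X_n=\coprod_{d=0}^{2n}\mathbf{Gr}_{d,2n-d}$$

be the smooth projective $S$-scheme of all subbundles of $\mathcal O^{2n}$. Let $\mathcal W_n$ be its tautological bundle, and put

$$u_n=[\mathcal W_n]-n\in K_0(X_n).$$

Define closed immersions

$$i_n\colon X_n\to X_{n+1},\qquad W\longmapsto\mathcal O\oplus W\oplus0\ \subset\ \mathcal O\oplus\mathcal O^{2n}\oplus\mathcal O.$$

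Then $i_n^*u_{n+1}=u_n$.

The maps $i_n$ preserve the integer $k=d-n$. The pieces with a given $k$ are the $\mathbf{Gr}_{n+k,n-k}$ for $n\ge|k|$, and these are cofinal among all the $\mathbf{Gr}_{d,r}$. Hence, as sheaves,

$$\mathcal K=\operatorname{colim}_nX_n,\qquad\mathcal K^m=\operatorname{colim}_nX_n^m.$$

Under (1), the inclusion $X_n\to\mathcal K$ corresponds to $u_n$. So the inclusion $X_n^m\to\mathcal K^m$ corresponds to

$$\mathbf u_n=(\mathrm{pr}_1^*u_n,\dots,\mathrm{pr}_m^*u_n)\in K_0(X_n^m)^m.$$

The first lemma says that a class on an open subscheme extends if it is pulled back from a proper scheme.

**Lemma 1.** *Let $X,Y\in\mathrm{Sm}/S$, with $X$ proper over $S$. Let $U\subset Y$ be open and let $\rho\colon U\to X$ be an $S$-morphism. For every $j\ge0$ and $x\in K_j(X)$, there is $y\in K_j(Y)$ with $y|_U=\rho^*x$.*

*Proof.* Let $\Gamma\subset Y\times X$ be the closure of the graph of $\rho$, with its reduced structure. Let $p\colon\Gamma\to Y$ and $q\colon\Gamma\to X$ be the projections. Since $X$ is proper over $S$, the map $p$ is proper.

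The graph is reduced and closed in $U\times X$, so it equals $p^{-1}(U)$. Thus $p$ identifies $p^{-1}(U)$ with $U$, and under this identification $q$ restricts to $\rho$.

Pullback along $q$ is an exact functor from vector bundles on $X$ to coherent sheaves on $\Gamma$. Let $y$ be the image of $x$ under

$$K_j(X)\xrightarrow{\ q^*\ }G_j(\Gamma)\xrightarrow{\ p_*\ }G_j(Y)\cong K_j(Y).$$

By Fact A, we have $y|_U=(q^*x)|_{p^{-1}(U)}=\rho^*x$ in $G_j(U)\cong K_j(U)$. ∎

For example, let $X$ be a hyperplane in a projective space $Y$, and let $\rho$ be the projection from a point outside $X$. Then $\Gamma$ is the blow-up of that point, and $y$ restricts to $x$ on the hyperplane. The next lemma does the same for Grassmannians.

**Lemma 2.** *For all $j,m,n\ge0$, the restriction map $K_j(X_{n+1}^m)\to K_j(X_n^m)$ is onto.*

*Proof.* Let $\varphi$ and $\pi$ be the projections of $\mathcal O\oplus\mathcal O^{2n}\oplus\mathcal O$ onto its first and middle summands. Let $U'\subset X_{n+1}$ be the open set where $\varphi\colon\mathcal W_{n+1}\to\mathcal O$ is onto. On $U'$, the kernel $N$ of this map is a vector bundle whose formation commutes with base change.

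Let $U\subset U'$ be the open set where $\pi\colon N\to\mathcal O^{2n}$ is injective on fibres. Over $U$, the image $\pi(N)$ is a subbundle of $\mathcal O^{2n}$, so it defines a morphism $\rho\colon U\to X_n$.

For a subbundle of the form $\mathcal O\oplus W\oplus0$, the map $\varphi$ is onto, and $\pi$ maps its kernel isomorphically to $W$. Hence $i_n$ factors through $U$, and $\rho\circ i_n=\mathrm{id}$.

Now let $x\in K_j(X_n^m)$. Lemma 1, applied to $\rho^m\colon U^m\to X_n^m$, gives $y\in K_j(X_{n+1}^m)$ with $y|_{U^m}=(\rho^m)^*x$. Then $(i_n^m)^*y=(\rho^m\circ i_n^m)^*x=x$. ∎

**Proof of the theorem.** Consider the maps

$$[\mathcal K^m,\Omega^j\mathcal K]\xrightarrow{\ \alpha\ }\mathrm{Nat}(K_0^m,K_j)\xrightarrow{\ \beta\ }\lim_nK_j(X_n^m),\qquad\beta(\tau)=(\tau(\mathbf u_n))_n.$$

It suffices to show that $\beta\alpha$ is bijective and that $\beta$ is injective. Then $\beta$ is bijective, and therefore so is $\alpha$.

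*The composite $\beta\alpha$ is bijective.* Since $\mathbf u_n$ is the class of the inclusion $X_n^m\to\mathcal K^m$, the map $\beta\alpha$ is restriction to the $X_n^m$. In particular, it is a group homomorphism.

Let $E$ be a pointed $\mathbf A^1$-fibrant model of $\Omega^j\mathcal K$, and let $M_n=\mathrm{Map}(X_n^m,E)$ be the simplicial mapping space. Monomorphisms are cofibrations in the model structure of [MV], so the $M_n$ form a tower of Kan fibrations with limit $\mathrm{Map}(\mathcal K^m,E)$. By (1),

$$\pi_0M_n=K_j(X_n^m),\qquad\pi_1M_n=K_{j+1}(X_n^m).$$

The transition maps on $\pi_1$ are onto by Lemma 2. By Fact C, the homomorphism $\beta\alpha$ is onto and has trivial kernel.

*The map $\beta$ is injective.* Let $Y\in\mathrm{Sm}/S$ and $x\in K_0(Y)^m$. Choose $t\colon T=\operatorname{Spec}R\to Y$ as in Fact B. Then $T\in\mathrm{Sm}/S$.

Every element of $K_0(T)$ has the form $[P]-a$, where $a\ge0$ and $P$ is a direct summand of some $R^b$. For any $n\ge\max(a,b)$, the module $W=R^{n-a}\oplus P$ is a direct summand of $R^{2n}$, and $[P]-a=[W]-n$. So the element is the pullback of $u_n$ along an $S$-morphism $T\to X_n$.

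Choosing one $n$ for all $m$ components of $t^*x$, we obtain $f\colon T\to X_n^m$ with $t^*x=f^*\mathbf u_n$. For any natural transformation $\tau$,

$$t^*\tau(x)=\tau(t^*x)=\tau(f^*\mathbf u_n)=f^*\tau(\mathbf u_n).$$

Since $t^*$ is injective, $\beta(\tau)$ determines $\tau(x)$. ∎

## 4. The pointed form

Riou also states the result as an extension principle for higher K-groups [R, Theorem 1.1.1]. That form follows formally.

**Corollary.** *Every natural map $\tau\colon K_0\to K_0$ with $\tau(0)=0$ is induced by a unique endomorphism of $\mathcal K$ in $\mathcal H_\bullet(S)$. It therefore acts canonically on $K_j(Y)=[S^j\wedge Y_+,\mathcal K]_\bullet$ for all $j\ge0$ and $Y\in\mathrm{Sm}/S$.*

*Proof.* Let $E$ be a pointed fibrant model of $\mathcal K$. Evaluation at the base point is a fibration $\mathrm{Map}(\mathcal K,E)\to\mathrm{Map}(S,E)$. It has a section, and its fibre is the pointed mapping space. This gives an exact sequence of groups

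$$0\to[\mathcal K,\mathcal K]_\bullet\to[\mathcal K,\mathcal K]\to K_0(S),$$

whose last map sends $g$ to $\alpha(g)(0)$. Now apply the theorem. ∎

The bijections $\alpha$ for $j=0$ respect composition of operations. So every identity among operations on $K_0$ also holds among their lifts. In particular, $\mathcal K$ carries a unique structure of special $\lambda$-ring with duality inducing the usual one on $K_0$, as in [R, Theorem 2.3.1].

The proof also identifies the set of operations with $\lim_nK_j(X_n^m)$. Describing this limit by explicit power series is a separate result [R, Theorem 1.1.7], which we neither use nor reprove.

## Appendix: the torsor in Fact B

We recall Thomason's construction. A regular scheme $Y$ has an ample family of line bundles [SGA6, II 2.2.7.1]. Thus there are finitely many line bundles $L_a$ with sections $s_a$ whose non-vanishing loci $Y_a$ are affine and cover $Y$.

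The map $s=(s_a)\colon\bigoplus_aL_a^{-1}\to\mathcal O_Y$ is onto. Let $T$ be the $Y$-scheme of vectors $(v_a)$ with $\sum_as_av_a=1$. It is a torsor under the vector bundle $\ker s$.

The global functions $h_a=s_av_a$ on $T$ sum to $1$. The non-vanishing locus of $h_a$ is a principal open subset of the affine scheme $T\times_YY_a$, so it is affine. Hence $T$ is affine [Har, Exercise II.2.17].
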